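\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newenvironment{ntheorem}[1]{\par\medskip\noindent{\bf Theorem~#1.}\it}{\par\medskip}

\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bnorm}[1]{\|#1\|_b}

\title{A Short Proof of Near Linear Time Approximation Schemes for Uncapacitated and Capacitated $b$--Matching in Nonbipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

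\begin{abstract}
Ahn and Guha proved that maximum weight $b$--matching in a non-bipartite graph, with or without edge capacities, can be approximated within $1-\delta$ in $O(m\poly(\delta^{-1},\log n))$ time, with small work space and few passes over the edges. We give a short proof of this theorem. One deterministic algorithm covers both variants, and the number of passes drops from $O(\delta^{-4}\log(1/\delta)\log n)$ to $O(\delta^{-2}\log n)$. The algorithm keeps a price for each vertex and never finds or weights an odd set. Its fractional solution is an average of integral vectors plus a tiny amount on each stored edge, and the odd-set constraints follow from this form by counting. We use two outside results, both also used in the original proof: the description of the $b$--matching polytope, and the Duan--Pettie algorithm for ordinary matching.
\end{abstract}

\section{Introduction}

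The $b$--matching problem generalizes matching by letting a vertex be used several times; see \cite[Chapters 31--33]{Schrijver}. This paper is about $(1-\delta)$-approximations whose running time is nearly linear in the number of edges, even when the vertex capacities are large.

\begin{definition}
An instance of {\bf capacitated $b$--matching} is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, weights $w_e>0$, integer vertex capacities $b_i\in[1,\poly n]$, and integer edge capacities $1\le c_e\le\min\{b_i,b_j\}$ for $e=(i,j)$. An {\bf integral solution} gives each edge an integer multiplicity $0\le y_e\le c_e$, so that the multiplicities at each vertex $i$ sum to at most $b_i$. We write $\beta^*$ for the largest weight $\bw^T\by$ of an integral solution, and $B=\sum_i b_i$.
\end{definition}

\begin{definition}
An instance is {\bf uncapacitated} if $c_e=\min\{b_i,b_j\}$ for every edge $e=(i,j)$, so that the edge capacities impose no restriction.
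\end{definition}

Larger edge capacities can be truncated, and edges of zero capacity or non-positive weight can be skipped. We assume that no vertex is isolated, so $n\le\min\{2m,B\}$.

For ordinary matching (all $b_i=1$), Duan and Pettie \cite{DP} gave a linear time approximation scheme. Ahn and Guha \cite{AG} gave the first near linear time scheme for general $b$ and $c$. Their algorithm reads the edges in passes, and in the uncapacitated case its work space is nearly linear in $n$. A later randomized algorithm of theirs \cite{AG2} needs fewer rounds of access to the edges and calls the first one as a subroutine. Huang and Pettie \cite{HP} obtained almost linear time for unit edge capacities, with the whole graph in memory, by extending the search of \cite{DP} to generalized blossoms.

\subsection{Existing Approaches and Challenges}

The classical reductions to ordinary matching \cite{Tutte,Gabow,Schrijver} meet two obstacles. Replacing vertex $i$ by $b_i$ copies can enlarge the graph by a polynomial factor. Subdividing the edges, to enforce their capacities, adds $\sum_e w_ec_e$ to the optimum. This offset can be far larger than $\beta^*$, and then an approximation to the new instance is useless.

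\paragraph{Linear Programming Formulation.}
Let $E_i$ be the set of edges at $i$. For $U\subseteq V$, let $E[U]$ and $\partial U$ be the sets of edges with two ends and with exactly one end in $U$, and let $\bnorm{U}=\sum_{i\in U}b_i$. For an edge set $F$ write $y(F)=\sum_{e\in F}y_e$. Let $\cP$ be the convex hull of the integral solutions.

\begin{fact}[Edmonds and Johnson \cite{EJ}; see {\cite[Theorem 32.2]{Schrijver}}]\label{fact:poly}
For any non-negative integer capacities $b$ and $c$, the polytope $\cP$ is described by
\[
\begin{array}{ll}
y(E_i)\le b_i & \forall i\in V\\[2pt]
0\le y_e\le c_e & \forall e\in E\\[2pt]
y(E[U])+y(F)\le (s-1)/2 \quad & \forall U\subseteq V,\ F\subseteq\partial U \text{ such that } s=\bnorm{U}+c(F)\text{ is odd.}
\end{array}
\tag{LP1}\label{lp}
\]
\end{fact}

We call the last family the {\em odd-set constraints}. We always check them through the following inequality, which holds for every $\by\ge\mathbf 0$ because an edge of $E[U]$ has two ends in $U$ and an edge of $F$ has one:
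\begin{equation}\label{count}
2\bigl(y(E[U])+y(F)\bigr)\le\sum_{i\in U}y(E_i)+y(F).
\end{equation}

\paragraph{Weights on Odd Sets.}
Ahn and Guha solve the linear program with multiplicative weights on the odd sets, of which $n^{\Theta(1/\delta)}$ can be relevant. They perturb the constraints, prove that the nearly most violated sets form a laminar family, and find that family with partial Gomory--Hu trees. They then show that the method converges when all other weights are dropped. Edge capacities need a further analysis on a subdivided graph. The proof below needs none of these steps.

\paragraph{Weights on Vertices Only.}
The closest methods to ours are for ordinary matching in the streaming model. Assadi \cite{Assadi} repeatedly solves a random sample of the edges and reweights by its odd-set dual. Chen \cite{Chen} puts exponential penalties on the vertices only, and calls a near optimal matching algorithm on a sparse subgraph in each iteration. He keeps the odd-set constraints satisfied with a vertex partition built from minimum cuts, in the manner of Padberg and Rao \cite{PR}. Terao \cite{Terao} grows a stored subgraph from edges that the vertex prices fail to cover, and exploits the fact that a small odd set spans few edges. We share these uses of prices and of a stored subgraph, but compute no cuts and no odd-set duals. For ordinary matching, the pass bounds of \cite{Assadi,Chen,Terao} are better than ours.

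\subsection{Contributions}

\paragraph{Main Results.}
The model is that of \cite{AG}. The edges form a read-only list in arbitrary order, and work space is counted in words and excludes this list. All algorithms below are deterministic. Let $S=n$ in the uncapacitated case and $S=\min\{m,B\}$ in the capacitated case.

\begin{theorem}[{\sc Fractional $b$--matching}]\label{thm:frac}
For any $\delta\in(0,1)$ with $1/\delta\le\poly n$, we can find $\by\in\cP$ with $\bw^T\by\ge(1-\delta)\beta^*$ in $N+1$ passes, where $N=O(\delta^{-2}\log n)$. The work space is $O(S\poly(\delta^{-1},\log n))$ and the time is $O(mN+S\poly(\delta^{-1},\log n))$. The support $H$ of $\by$ has $O(SN)$ edges, and $\sum_{e\in H}w_ec_e\le 2N\beta^*$.
\end{theorem}

\begin{theorem}[{\sc Rounding}]\label{thm:round}
Let $\delta,\theta\in(0,\frac12]$, and let $\by\in\cP$ have support $H$. In $O(|H|\delta^{-2}\theta^{-1}\log\theta^{-1})$ time and $O(|H|\delta^{-2})$ space we can find an integral solution of weight at least
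\[
(1-\delta)\bw^T\by-\theta\sum_{e\in H}w_ec_e .
\]
In the uncapacitated case we can instead guarantee weight $(1-\delta)(1-\theta)\bw^T\by$.
\end{theorem}

\begin{theorem}[{\sc Integral $b$--matching}]\label{thm:int}
Within the asymptotic pass, space and time bounds of Theorem~\ref{thm:frac}, we can find an integral solution of weight at least $(1-\delta)\beta^*$.
\end{theorem}

These statements contain all four main theorems of \cite{AG}. Theorem~\ref{thm:frac} gives their Theorems 1 and 3, which assume $3/\sqrt n<\delta\le1/16$ and use $O(\delta^{-4}\log(1/\delta)\log n)$ and $R=O(\delta^{-4}\log^2(1/\delta)\log n)$ passes. (Their capacitated program is an affine copy of $\cP$, written on the subdivided graph.) Theorem~\ref{thm:round} gives their Theorem 2 with $\theta=\delta$, and their Theorem 4 with $\theta=\delta/(16R)$.

Besides Fact~\ref{fact:poly}, we use only the following result on ordinary matching. Ahn and Guha use it for rounding. We use it for the fractional solution as well.

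\begin{fact}[Duan and Pettie \cite{DP}]\label{fact:dp}
In a graph with $m$ positively weighted edges, a matching of at least $1-\theta$ times the maximum weight can be found deterministically in $O(m\theta^{-1}\log\theta^{-1})$ time and $O(m)$ space, for any $\theta\in(0,\frac12]$.
\end{fact}

\paragraph{Technical Themes.}
Two ideas remove the obstacles to using Fact~\ref{fact:dp}.

\smallskip
{\em Large capacities are enforced by prices alone.} An odd-set constraint with $s\gg1/\delta$ follows approximately from the vertex and edge constraints. The others involve only vertices of small capacity. They hold for every integral vector that respects the edge capacities and those vertices, and hence for averages of such vectors. So the subproblems can ignore the large vertices, and only small vertices are ever copied.

\smallskip
{\em Each edge receives one deposit.} The first time we read an edge whose weight exceeds the prices of its ends, we store it and put $c_e/N$ units on it. Deposits load the vertices, so few edges can be stored. They count towards the objective, so the offset $\sum w_ec_e$ of the stored edges is only $O(N\beta^*)$. Since no edge receives two deposits, they barely affect a small odd set.

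\smallskip
Several ingredients are borrowed. Exponential prices are standard \cite{PST}, and updating them whenever a scan meets an uncovered edge is the whack-a-mole method of \cite{BKS}. That small fractional values do little harm to small odd sets is familiar from stochastic matching \cite{BFHR}. The idea of bounding the offset on a sparse support is due to Ahn and Guha, and so is the rounding procedure, which we prove once for both variants.

\paragraph{Roadmap.}
Section~\ref{sec:small} treats small capacities. Section~\ref{sec:frac} proves Theorem~\ref{thm:frac}, and Section~\ref{sec:round} proves Theorems~\ref{thm:round} and~\ref{thm:int}. Throughout, $k=\lceil 8/\delta\rceil$ and $\eps=1/k\le1/8$. A vertex is {\bf small} if $b_i\le k$ and {\bf large} otherwise.

\section{Small Capacities via Ordinary Matching}\label{sec:small}

We first record what the classical reduction gives.

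\begin{lemma}\label{lem:small}
Suppose that all $b_i\le K$. Let $\Lambda=\sum_e w_ec_e$ and $\theta\in(0,\frac12]$. In $O(mK^2\theta^{-1}\log\theta^{-1})$ time and $O(mK^2)$ space we can find an integral solution of weight at least $\beta^*-\theta\Lambda$. In the uncapacitated case we can instead guarantee weight $(1-\theta)\beta^*$.
\end{lemma}

\begin{proof}
Make $b_i$ copies of each vertex $i$. For each edge $e=(i,j)$ create $c_e$ pairs $(a,a')$ of new vertices. Join $a$ to $a'$, join $a$ to all copies of $i$, and join $a'$ to all copies of $j$, always with weight $w_e$. The new graph has $O(mK^2)$ edges.

An integral solution $\by$ gives a matching of weight $\Lambda+\bw^T\by$: match both vertices of $y_e$ pairs of $e$ to unused copies, and match the other pairs internally. Conversely, given a matching of weight $\mu$, let $y_e$ count the pairs of $e$ in which both vertices are matched to copies. Then $\by$ is an integral solution. Every other pair meets at most one matching edge, so $\bw^T\by\ge\mu-\Lambda$. Since $\beta^*\le\Lambda$, Fact~\ref{fact:dp} with accuracy $\theta/2$ gives
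\[
\bw^T\by\ge(1-\theta/2)(\Lambda+\beta^*)-\Lambda\ge\beta^*-\theta\Lambda .
\]
In the uncapacitated case, omit the pairs and join every copy of $i$ to every copy of $j$ with weight $w_e$. Matchings and integral solutions then translate into each other with no change in weight.
\end{proof}

\section{Prices, Deposits, and Non-bipartite $b$--matching}\label{sec:frac}

\subsection{The Algorithm}

One preliminary pass finds $W=\max_e w_e$. A single edge is an integral solution, so $W\le\beta^*$. Set
\[
N=\lceil 2k^2\ln(kB)\rceil\ge k^2,\qquad T=2N^2,\qquad \pi(x)=W(1+\eps)^{N(x-\eps)} .
\]
The function $\pi$ is positive and non-decreasing. Since $(1+\eps)^{N\eps}\ge\exp(N\eps^2/2)\ge kB$, it satisfies\footnote{Like \cite{AG}, we charge unit cost for real arithmetic. This can be avoided, since the proofs use only $N\ge k^2$ and the stated properties of $\pi$. With $N=k\lceil4k\ln(kB)\rceil$, these also hold for the table $\pi(x)=\min\{W,\eps Wa_t/(2kB)\}$, where $t=\max\{0,\lfloor Nx\rfloor\}$, $a_0=2k$ and $a_{t+1}=\lfloor(1+\eps)a_t\rfloor\ge(1+\eps/2)a_t$.}
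\begin{equation}\label{pi}
\pi(x+1/N)\le(1+\eps)\pi(x),\qquad \pi(0)\le\eps W/B,\qquad \pi(\eps)\ge W .
\end{equation}

The algorithm increases a vector $\by$ while a clock $\tau$ runs from $0$ to $1$. It tries to keep $y(E_i)$ from running ahead of $\tau b_i$. At every moment, the {\bf lead} and {\bf price} of a vertex $i$, and the {\bf reduced weight} of an edge $e=(i,j)$, are
\[
\ell_i=y(E_i)/b_i-\tau,\qquad p_i=\pi(\ell_i),\qquad r_e=w_e-p_i-p_j .
\]

\begin{definition}
A {\bf relaxed solution} is an integer vector $\bz$ with $0\le z_e\le c_e$ for every edge $e$ and $z(E_i)\le b_i$ for every small vertex $i$.
\end{definition}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE Set $\by\leftarrow\mathbf 0$, $\tau\leftarrow0$ and $H\leftarrow\emptyset$.
\FOR{each of $N$ {\bf phases}}
\STATE\label{deposit} Make one pass. On reading an edge $e\notin H$ with $r_e>0$, insert $e$ into $H$ and set $y_e\leftarrow c_e/N$ (a {\bf deposit}).
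\FOR{each of $2N$ {\bf rounds}}
\STATE\label{tick} Set $\tau\leftarrow\tau+1/T$, and then let $H^+=\{e\in H: r_e>0\}$.
\STATE\label{solve} Among the relaxed solutions supported on $H^+$, find one, $\bz$, that maximizes $\br^T\bz$ up to an additive error of $\frac{\eps}{N}\sum_{e\in H^+}r_ec_e$.
\STATE\label{add} Set $\by\leftarrow\by+\bz/T$.
\ENDFOR
\ENDFOR
\STATE Output $\by/(1+4\eps)$.
\end{algorithmic}
\caption{Fractional $b$--matching, with or without edge capacities.}\label{alg:frac}
\end{algorithm}

Step~\ref{solve} reduces to Lemma~\ref{lem:small}. An edge of $H^+$ with two large ends gets $z_e=c_e$. For an edge of $H^+$ with exactly one large end, replace that end by a new leaf of capacity $c_e\le k$. The integral solutions of the resulting instance are exactly the relaxed solutions on its edges. Apply the lemma to it with weights $\br$, $K=k$ and $\theta=\eps/N$.

\subsection{Feasibility and Weight}

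An {\bf update} is a single deposit or a single execution of Step~\ref{add}. Note that $\by$ never decreases, and that $y_e\ge c_e/N$ for all $e\in H$.

\begin{lemma}\label{lem:load}
An update raises each lead by at most $1/N$. At all times, every vertex $i$ satisfies
\[
y(E_i)\le(1+2\eps)b_i\qquad\text{and}\qquad c(H\cap E_i)\le2Nb_i .
\]
\end{lemma}

\begin{proof}
We show by induction that $\ell_i\le2\eps$ always holds. This gives the first inequality because $\tau\le1$, and the second because $c(H\cap E_i)\le Ny(E_i)$.

Initially $\ell_i=0$, and advancing the clock lowers $\ell_i$. A deposit raises it by at most $c_e/(Nb_i)\le1/N$. Step~\ref{add} raises it by at most $c(H\cap E_i)/(Tb_i)\le 2N/T=1/N$, by the induction hypothesis. Updates use only edges of positive reduced weight. So if an update raises $\ell_i$, then $p_i<W$ just before it, and hence $\ell_i<\eps$ by \eqref{pi}. Afterwards $\ell_i<\eps+1/N\le2\eps$.
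\end{proof}

From now on $\hat\by$ denotes the final value of $\by$, before it is scaled.

\begin{lemma}\label{lem:feas}
$\hat\by/(1+4\eps)\in\cP$.
\end{lemma}

\begin{proof}
The vector $\hat\by$ is the average of $T$ relaxed solutions plus the deposits. Hence $\hat y_e\le(1+1/N)c_e\le(1+2\eps)c_e$, and Lemma~\ref{lem:load} handles the vertex constraints. Consider an odd-set constraint $(U,F)$ of \eqref{lp}, with $s=\bnorm U+c(F)$.

{\bf Case I: $s>k$.} Then $s-1\ge(1-\eps)s$, and \eqref{count} gives
\[
2\bigl(\hat y(E[U])+\hat y(F)\bigr)\le(1+2\eps)s\le\frac{1+2\eps}{1-\eps}(s-1)\le(1+4\eps)(s-1).
\]

{\bf Case II: $s\le k$.} All vertices of $U$ are small. By \eqref{count}, a relaxed solution has $z(E[U])+z(F)\le s/2$. The left side is an integer and $s$ is odd, so it is at most $(s-1)/2$. The same bound holds for an average of relaxed solutions. For the deposits, recall that $G$ is simple and that $c_e\le b_ib_j$ for $e=(i,j)$. Since $\bnorm U\ge1$,
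\[
c(E[U])+c(F)\le\binom{\bnorm U}{2}+\bnorm U\,c(F)\le\binom s2 .
\]
So the deposits contribute at most $\frac sN\cdot\frac{s-1}2\le\eps\,\frac{s-1}{2}$, and the total is at most $(1+\eps)(s-1)/2$.
\end{proof}

\begin{lemma}\label{lem:weight}
$\bw^T\hat\by\ge(1-4\eps)\beta^*$.
\end{lemma}

\begin{proof}
Leads are always at least $-1$. Consider the potential
\[
\Phi=\bw^T\by-\frac1{1+\eps}\sum_i b_i\int_{-1}^{\ell_i}\pi(x)\,dx .
\]
Initially $\Phi\ge-B\pi(0)\ge-\eps\beta^*$, and finally $\Phi\le\bw^T\hat\by$.

Suppose that an update adds $\bd$ to $\by$, and let $p_i$ and $r_e$ be the values just before it. The lead $\ell_i$ grows by $d(E_i)/b_i\le1/N$, and on this range $\pi\le(1+\eps)p_i$. So $\Phi$ grows by at least $\bw^T\bd-\sum_ip_id(E_i)=\br^T\bd$. In particular, deposits do not decrease $\Phi$.

Now fix a round, and let $p_i$ and $r_e$ be the values after Step~\ref{tick}. That step lowers each lead by $1/T$, over a range on which $\pi\ge p_i$. The whole round therefore increases $\Phi$ by at least $\Gamma/T$, where
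\[
\Gamma=\br^T\bz+\frac1{1+\eps}\sum_ib_ip_i .
\]
Let $\by^*$ be an optimal integral solution. Its restriction to $H^+$ is a candidate in Step~\ref{solve}. The error of that step is at most $\eps\bw^T\hat\by$, because $r_e\le w_e$ and $c_e/N\le\hat y_e$ on $H$. Using also $b_i\ge y^*(E_i)$, we get
\[
\Gamma+\eps\bw^T\hat\by\ \ge\ \sum_{e\in H}y_e^*\max\{r_e,0\}+\sum_{e=(i,j)\in E}y_e^*\,\frac{p_i+p_j}{1+\eps}.
\]
We claim that each $y^*_e$ has total coefficient at least $w_e/(1+\eps)^2$ on the right.
\begin{itemize}
\item If $e\in H$, the coefficient is at least $(r_e+p_i+p_j)/(1+\eps)=w_e/(1+\eps)$.
\item If $e\notin H$, then the prices of its ends summed to at least $w_e$ when it was read in the current phase. Since then $\by$ has not decreased, and $\tau$ has grown by at most $2N/T=1/N$. By \eqref{pi}, we still have $p_i+p_j\ge w_e/(1+\eps)$.
\end{itemize}
Thus $\Gamma\ge(1-2\eps)\beta^*-\eps\bw^T\hat\by$ in every round. Summing over the $T$ rounds,
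\[
\bw^T\hat\by\ge-\eps\beta^*+(1-2\eps)\beta^*-\eps\bw^T\hat\by .
\]
The lemma follows because $(1-3\eps)/(1+\eps)\ge1-4\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frac}}

By Lemmas~\ref{lem:feas} and~\ref{lem:weight}, the output lies in $\cP$ and has weight at least $(1-8\eps)\beta^*\ge(1-\delta)\beta^*$. Its support is the final set $H$, and by Lemma~\ref{lem:feas},
\[
\sum_{e\in H}w_ec_e\le N\bw^T\hat\by\le N(1+4\eps)\beta^*\le2N\beta^* .
\]

Summing the bound $c(H\cap E_i)\le2Nb_i$ of Lemma~\ref{lem:load} over $i$ gives $|H|\le\min\{m,NB\}$. In the uncapacitated case, charge each $e\in H$ to an end $i$ with $b_i=c_e$. By the same bound each vertex is charged at most $2N$ times, so $|H|\le2Nn$. In both cases $|H|=O(SN)$ and $n=O(S)$.

There are $N+1$ passes, and $N=O(\delta^{-2}\log n)$ because $kB\le\poly n$. We keep the loads $y(E_i)$ and the prices in arrays, and $H$ in a search tree. In a pass, an edge with $r_e\le0$ costs $O(1)$ time. Every other edge ends up in $H$ and costs $O(\log n)$ time. Each of the $2N^2$ rounds recomputes $n$ prices and calls Lemma~\ref{lem:small} on at most $|H|$ edges, which takes $O(|H|k^3N\log(kN))$ time and $O(|H|k^2)$ space. The stated bounds follow. \qed

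\section{Rounding Uncapacitated and Capacitated $b$--matchings}\label{sec:round}

\begin{ntheorem}{\ref{thm:round}}
Let $\delta,\theta\in(0,\frac12]$, and let $\by\in\cP$ have support $H$. In $O(|H|\delta^{-2}\theta^{-1}\log\theta^{-1})$ time and $O(|H|\delta^{-2})$ space we can find an integral solution of weight at least $(1-\delta)\bw^T\by-\theta\sum_{e\in H}w_ec_e$. In the uncapacitated case we can instead guarantee weight $(1-\delta)(1-\theta)\bw^T\by$.
\end{ntheorem}

Algorithm~\ref{alg:round} follows the three stages of \cite{AG}. We discard the edges outside $H$ and let $\by'=(1-4\eps)\by$, which lies in $\cP$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE\label{fix} {\bf Large multiplicities.} For each edge with $y'_e\ge k$, fix its multiplicity at $\lfloor y'_e\rfloor$ and delete it.
\STATE {\bf Large capacities.} For each large vertex $i$, scan its remaining edges and cut them into groups, closing a group $Q$ as soon as $y'(Q)\ge k$. Replace $i$ by one new vertex per group $Q$, incident to the edges of $Q$ and with capacity $\lceil y'(Q)\rceil+1$. Call the resulting instance $G'$.
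\STATE\label{last} {\bf Small capacities.} Truncate each $c_e$ to the capacities of its ends in $G'$, and apply Lemma~\ref{lem:small} with $K=2k+1$. Output its solution together with the fixed multiplicities.
\end{algorithmic}
\caption{Rounding a fractional $b$--matching.}\label{alg:round}
\end{algorithm}

Every edge that survives Step~\ref{fix} has $y'_e<k$. Hence every group has $y'(Q)<2k$, and all capacities in $G'$ are at most $2k+1$. Both ends of a deleted edge are large, since their capacities are at least $y_e>k$. So the small vertices keep all their edges.

\begin{lemma}\label{lem:back}
The output of Algorithm~\ref{alg:round} is an integral solution of $G$.
\end{lemma}

\begin{proof}
The edge capacities and the small vertices are respected by construction. At a large vertex $i$, all groups but the last have $y'(Q)\ge k$, so there are at most $\eps b_i+1\le2\eps b_i$ groups. The capacity of a group exceeds $y'(Q)$ by less than $2$. So the fixed multiplicities at $i$ and the capacities of its groups add up to at most $y'(E_i)+4\eps b_i\le b_i$.
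\end{proof}

\begin{lemma}\label{lem:forth}
The restriction of $\by'$ to $G'$ is a convex combination of integral solutions of $G'$.
\end{lemma}

\begin{proof}
Truncating $c$ does not change the integral solutions, so we check \eqref{lp} for $G'$ with the original $c$. The vertex and edge constraints hold. Consider an odd-set constraint $(U,F)$. If $U$ contains a new vertex, the constraint of that vertex has slack at least $1$, so the right side of \eqref{count} is at most $s-1$. Otherwise $U$ consists of small vertices of $G$, and the constraint is one that $\by'$ already satisfied in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Step~\ref{fix} keeps at least a $1-\eps$ fraction of the weight that $\by'$ puts on the deleted edges. By Lemma~\ref{lem:forth}, the optimum of $G'$ is at least the weight that $\by'$ puts on the other edges. Together these two amounts are at least $(1-\eps)(1-4\eps)\bw^T\by\ge(1-\delta)\bw^T\by$. By Lemma~\ref{lem:small}, Step~\ref{last} loses at most $\theta\sum_{e\in H}w_ec_e$. If $G$ is uncapacitated then so is $G'$ after truncation, because no new vertex has larger capacity than the vertex it replaces. The loss can then be made a factor $1-\theta$ instead. Step~\ref{last} dominates the time and space.
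\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Apply Theorem~\ref{thm:frac} with accuracy $\delta/3$. Round its output by Theorem~\ref{thm:round} with accuracy $\delta/3$ and $\theta=\delta/(6N)$. The weight is at least $(1-\delta/3)^2\beta^*-\theta\cdot2N\beta^*\ge(1-\delta)\beta^*$. The rounding reads only the $O(SN)$ stored edges, so it takes $O(S\poly(\delta^{-1},\log n))$ time and space and no further pass.
\end{proof}

\end{document}
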